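# Exponential shape convergence for conformal tilings of finite subdivision rules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kenyon and Stephenson proved that, under a rotation hypothesis, the aggregate conformal tiles of a polygonal substitution tiling converge in shape to the Euclidean tiles. They asked what happens for general subdivision rules. We treat all finite subdivision rules with bounded valence and mesh tending to zero. The conformal tilings stay nondegenerate exactly when the rule preserves a complex structure, and they then approach a quasi-periodic sequence exponentially fast. For irreducible rules this sequence is constant, except in a flat case. For polygonal substitutions we describe the limit without any rotation hypothesis. Under that hypothesis we give a sharp explicit bound for the exponent. For the pinwheel tiling the error is exactly $5^{-n/2+o(n)}$.

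## 1. Introduction

### 1.1 Setting

A *subdivision tiling* of an oriented topological plane $X$ is a sequence $T_0,T_1,\dots$ of locally finite cell decompositions of $X$ with the following properties.

- **(S1)** The tiles (closed 2-cells) are closed Jordan domains with at least three vertices. Two tiles of $T_n$ meet in a union of vertices and edges, and $T_{n+1}$ subdivides $T_n$.
- **(S2)** There are finitely many prototiles $P_i$, each subdivided into cells $\varphi_c(P_{j(c)})$, $c\in\mathcal C_i$. Every tile $t$ has a type $i(t)$ and a map $\varphi_t:P_{i(t)}\to t$. Its children in the next level are given by the maps $\varphi_t\circ\varphi_c$, $c\in\mathcal C_{i(t)}$. All the maps $\varphi$ are orientation-preserving cellular homeomorphisms, and every type occurs.
- **(S3)** Vertex valences are bounded independently of $n$, and the mesh of $T_n$ tends to zero on compact sets.

The rule is *irreducible* if every type occurs among the descendants of every type.

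Replacing each tile of $T_n$ by a unit-sided regular polygon gives a Riemann surface $X_n$. A *conformal realization* of $T_n$ is a map $F_n:X\to\mathbb C$ obtained by composing a cell-preserving homeomorphism $X\to X_n$ with a conformal embedding of $X_n$. The sets $F_n(t)$, $t\in T_0$, are the *aggregate tiles*.

The *star* $S(t)$ is the interior of the union of the tiles of the same level that meet $t$. It is a domain containing $t$. A *star isomorphism* from $t$ to $t'$, possibly of different levels, is a homeomorphism between these unions that takes $t$ to $t'$ and takes each tile $s$ to a tile $s'$ of the same type by $\varphi_{s'}\circ\varphi_s^{-1}$.

A *substitution tiling* is a subdivision tiling of $\mathbb C$ in which the $P_i$ are Euclidean polygons and all $\varphi_t$ are similarities $z\mapsto az+b$. Vertices of angle $\pi$ are allowed, and mirror images may be separate types.

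### 1.2 Previous results

Answering a question of Bowers and Stephenson [BS], Kenyon and Stephenson [KS] proved that the aggregates of a substitution tiling converge in shape to the Euclidean tiles, assuming the presence of tiles related by a non-real similarity. Their compactness proof gives no rate. They ask for the limiting fate of the aggregates for general combinatorial subdivision tilings [KS, Question 3].

Special rules were understood by other methods. Certain symmetric rules subdivide their conformal tilings in place [BS]. Rules that come from a branched self-cover of the sphere [CFKP] are governed by Thurston's iteration on a finite-dimensional Teichmüller space [DH]. Cannon, Floyd and Parry [CFP] showed that an invariant partial conformal structure implies combinatorial conformality.

In related settings, Luo and Zhang [LZ] proved exponential convergence of circle packings for acylindrical rules that never subdivide edges, a class disjoint from ours. Ivrii and Marković [IM] proved homogenization for random Beltrami coefficients.

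### 1.3 New results

**Theorem A.** *For a subdivision tiling the following are equivalent.*

- (a) *The conformal realizations can be chosen so that every subsequence of $(F_n)$ has a further subsequence converging locally uniformly to an injective map.*
- (b) *$X$ has a complex structure in which the star isomorphisms are uniformly quasiconformal.*
- (c) *$X$ has a complex structure in which the star isomorphisms are conformal.*

*Suppose these hold, and use a structure as in (c) to identify $X$ with $\mathbb C$ or the upper half-plane $\mathbb H$. Then there are conformal realizations $F_n$ with image $X$, and $\theta<1$, such that*
$$\sup_K|F_n-G_n|\le C_K\theta^n\qquad\text{for every compact }K\subset X .$$
*Here the $G_n$ are uniformly quasiconformal self-maps of $X$ fixing $0,1,\infty$. Their Beltrami coefficients have the form $\sum_{l=1}^m\omega_l^n\nu_l$, with $m\ge0$, $|\omega_l|=1$ and $\nu_l\in L^\infty(X)$. If the rule is irreducible and not flat, then $G_n=\mathrm{id}$ for all $n$.*

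We call the rule *flat* if there are $|\omega|=1$ and nonzero integrable holomorphic quadratic differentials $q_i$ on the interiors of the prototiles such that $\varphi_c^*q_i$ is a positive multiple of $\omega q_{j(c)}$ for all $c\in\mathcal C_i$. In the local coordinates $\int\sqrt{q_i}$, all the $\varphi_c$ are then similarities with the same rotation angle modulo $\pi$. This is the analogue of the Lattès case.

Condition (b) is what Cannon's combinatorial Riemann mapping theorem [C] provides for combinatorially conformal sequences. We do not use that theorem.

For a substitution tiling, (c) holds for the standard structure. Put
$$M_{ij}=\sum_{c\in\mathcal C_i,\ j(c)=j}(\varphi_c')^2,\qquad \rho=\text{the spectral radius of }M .$$
Let $r_N$ be the supremum of $\operatorname{diam}s/\operatorname{diam}t$ over all tiles $t$ and their $N$-th generation descendants $s$, and let $r=\lim r_N^{1/N}$. Let $D_n(t)$ be the infimum, over similarities $\Lambda$, of the Hausdorff distance between $\Lambda F_n(t)$ and $t$.

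**Theorem B.** *Consider any substitution tiling.*

1. *The sequence $G_n$ is periodic, so the aggregates converge in shape exponentially fast along each residue class. The period can exceed $1$. The $G_n$ are real-affine if the rule is irreducible and each pair of adjacent tiles of $T_0$ occurs, up to similarity, in a subdivided prototile.*
2. *We have $\rho<1$ if and only if every prototile has two descendants of the same generation and type that are related by a similarity with non-real multiplier. In that case $G_n=\mathrm{id}$ and, for every $t\in T_0$,*
$$\limsup_{n\to\infty} D_n(t)^{1/n}\le\max(r,\rho)<1 .$$
3. *Both terms are attained. For every pinwheel tile, $\lim D_n(t)^{1/n}=r=5^{-1/2}>\rho$. There is also a substitution tiling with a tile for which $\lim D_n(t)^{1/n}=\rho$, where $r<\rho<1$.*

The Standing Assumption of [KS], applied to a disc inside a tile, implies the condition in part 2. So part 2 contains their theorem.

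We do not treat unbounded valence, and we do not describe the degeneration when (a) fails.

The main tool is a version of Thurston's push-forward of quadratic differentials [DH]. We let it act on stars instead of tiles, which makes a power of it compact. The resulting spectral gap handles small Beltrami coefficients, and analytic continuation handles the rest.

Standard facts about quasiconformal maps (compactness, Hölder continuity, quasisymmetry, area distortion, holomorphic dependence) are in [A] and [AIM].

## 2. Geometry of the tiles

The following facts come directly from (S1)–(S3).

- There is $B$ such that each point lies in at most $B$ stars of a given level.
- A star isomorphism from $t$ to $t'$ is unique, since it is determined on $t$ and then successively across edges. It restricts to a star isomorphism on each descendant of $t$, and on each sufficiently deep tile containing a given point of $S(t)$. Hence germs of star isomorphisms are closed under composition and inversion.
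- There are finitely many isomorphism classes of stars. Indeed, the gluing along an edge is determined combinatorially, because the vertices of all levels are dense in the edge.

Choose a finite set $\mathcal A$ of tiles representing these classes, and let $k_\alpha$ be the level of $\alpha\in\mathcal A$. For each tile $t$ let $h_t:S(\alpha(t))\to S(t)$ be the star isomorphism from its representative.

If $s$ is a descendant of $t$, then $S(s)\subset S(t)$. By (S3) there is $N_0$ such that $S(s)\Subset S(t)$ whenever the generation gap is at least $N_0$.

Suppose $X\subset\mathbb C$, and write $d(t)=\operatorname{diam}t$. Call this embedding *tame* if, for each $\alpha$ and a point $x_\alpha\in\alpha$, every sequence of maps $(h_t-h_t(x_\alpha))/d(t)$ with $\alpha(t)=\alpha$ has a subsequence converging locally uniformly on $S(\alpha)$ to an injective map. If the $h_t$ are conformal, the embedding is tame by Koebe's theorem.

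**Lemma 1.** *For a tame embedding there are $C$ and $0<c_0<c_1<1$ such that the following hold for every $t\in T_k$.*

1. *The edges of $t$, and the tiles of $T_k$ meeting $t$, have diameter at least $d(t)/C$.*
2. *A closed cell of $t$ and a disjoint closed cell of $T_k$ are at distance at least $d(t)/C$.*
3. *Every $N$-th generation descendant $s$ satisfies $c_0^Nd(t)\le d(s)\le Cc_1^Nd(t)$.*

*Proof.* Part 1, and the lower bound in part 3 for $N=1$, follow from tameness applied to finitely many pairs of points in each $S(\alpha)$.

For part 2, the complement of the union of all cells disjoint from a given cell of $t$ is a neighbourhood of that cell. It lies in $S(t)$ and is respected by star isomorphisms. Under a sequence of embeddings converging to an embedding, its images contain a uniform neighbourhood of the images of the cell. So tameness gives the bound.

Finally, equicontinuity gives $d(s)\le d(t)/2$ for one large $N$, and iteration gives the upper bound in part 3. ∎

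**Proof that (a) implies (b).** The limit maps of $(F_n)$ form a compact set $\mathcal F$ of embeddings. Choose $n_j$ so that $F_{n_j+l}\to F^{(l)}\in\mathcal F$ for every $l\in\mathbb Z$, and embed $X$ by $F^{(0)}$.

Let $t\in T_k$, $\alpha=\alpha(t)$ and $l=k_\alpha-k$. The map $h_t$ induces an isometry between the corresponding parts of $X_{n+l}$ and $X_n$. This gives a conformal map $F_{n+l}(S(\alpha))\to F_n(S(t))$ that matches the small tiles as $h_t$ does. Since the mesh tends to zero, these maps converge along $n_j$ to $h_t\circ(F^{(l)})^{-1}$, which is therefore conformal. Thus each $h_t$ is a member of $\mathcal F$ followed by a univalent map. By Koebe's theorem and compactness of $\mathcal F$, the embedding is tame.

We now use a standard estimate for visual metrics (compare [BM]). For nearby points $x\ne y$, let $k(x,y)$ be the last level at which they lie in intersecting tiles. Let $t_k(x)\in T_k$ be nested tiles containing $x$. Lemma 1 gives
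$$|x-y|\asymp d\big(t_{k(x,y)}(x)\big).$$
So $|y-x|=|y'-x|$ implies $|k(x,y)-k(x,y')|\le C$. Near $x$, a star isomorphism $h$ shifts $k(x,\cdot)$ by a constant. Hence $|h(y)-h(x)|\asymp|h(y')-h(x)|$ with uniform constants. The metric definition of quasiconformality gives (b). ∎

**Proof that (b) implies (c).** This is the argument of Sullivan and Tukia [T1]. For almost every $x$, pull back the given conformal structure by the countably many star isomorphisms defined near $x$. This gives a uniformly bounded subset $\Sigma(x)$ of the hyperbolic plane of conformal structures at $x$.

Germs compose and invert, so $Dh(x)$ maps $\Sigma(x)$ isometrically onto $\Sigma(h(x))$. The circumcentres of the sets $\Sigma(x)$ therefore form a bounded, measurable, invariant conformal structure. The measurable Riemann mapping theorem gives (c). ∎

From now on assume (c), with $X=\mathbb C$ or $\mathbb H$. Identify each $P_i$ with a tile of type $i$, so that all $\varphi_t$ are conformal on interiors. Let $\Pi_i$ be the unit-sided regular polygon corresponding to $P_i$.

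**Lemma 2.** *Tile boundaries are quasicircles. There are quasiconformal cellular homeomorphisms $g_i:P_i\to\Pi_i$ such that, for each $n$, the maps $g_{i(t)}\circ\varphi_t^{-1}$, $t\in T_n$, fit together to a homeomorphism $X\to X_n$.*

*Proof.* Choose $L$ so that every edge splits into at least three edges after $L$ subdivisions. Call $L$ subdivisions a step. Put a probability measure on each edge as follows. At each step, give the two end pieces one third of the mass each, share the remaining third equally among the other pieces, and continue recursively.

This measure depends only on how the edge is subdivided. So it is the same seen from both adjacent tiles, and it is preserved by the maps $\varphi_t$. Parametrizing by mass gives a homeomorphism $\gamma:\partial\Pi_i\to\partial P_i$.

Adjacent step-$j$ edges of $\partial P_i$ have comparable masses. Indeed, they are comparable when their common vertex first appears, and afterwards both masses are divided by $3$ at each step.

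For $x\neq y$ in $\partial P_i$, let $j$ be the last step at which they lie in equal or adjacent edges of $\partial P_i$, with $j=0$ if there is none. Let $I_j(x)$ be nested step-$j$ edges containing $x$. Non-adjacent edges are disjoint, so Lemma 1 and the preceding paragraph give
$$|x-y|\asymp\operatorname{diam}I_j(x),\qquad|\gamma^{-1}x-\gamma^{-1}y|\asymp\operatorname{mass}I_j(x).$$
When $j$ increases by $l$, each right-hand side is multiplied by a factor between $C^{-1}a^l$ and $Cb^l$, for fixed $0<a<b<1$. Hence $\gamma$ is quasisymmetric.

An orientation-preserving quasisymmetric embedding of a quasicircle extends to a quasiconformal map of the plane [T2]. Let $g_i$ be the inverse of such an extension of $\gamma$. ∎

If $X=\mathbb H$, we add the mirror image of the tiling in the lower half-plane, with mirror-image types and maps $g_i$. Thus in both cases we work on an open set $X$ of full measure in $\mathbb C$.

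Let $\mathcal B=\bigoplus_iL^\infty(P_i)$, with the supremum norm, regarded as a space of Beltrami differentials. For $\sigma\in\mathcal B$, let $[\sigma]_n\in L^\infty(\mathbb C)$ equal $(\varphi_t)_*\sigma_{i(t)}$ on each $t\in T_n$. Define $R:\mathcal B\to\mathcal B$ by
$$(R\sigma)_i=(\varphi_c)_*\sigma_{j(c)}\quad\text{on }\varphi_c(P_{j(c)}).$$
Then $\|R\|\le1$ and $[R\sigma]_n=[\sigma]_{n+1}$.

For $\|\sigma\|<1$, let $F_n^\sigma$ be the quasiconformal map of $\mathbb C$ that fixes $0,1$ and has coefficient $[\sigma]_n$. Let $\mu\in\mathcal B$ consist of the Beltrami coefficients of the $g_i$, and put
$$F_n=F_n^\mu .$$
Viewed on $X_n$, this homeomorphism is conformal inside each regular polygon, hence everywhere. In the half-plane case it preserves $\mathbb H$ by symmetry. So $F_n$ is a conformal realization of $T_n$. The $F_n$ are normalized and uniformly quasiconformal, which proves that **(c) implies (a)**.

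## 3. The transfer operator

For $\|\sigma\|<1$, let $Q_\sigma$ be the Banach space of tuples $\psi=(\psi_\alpha)_{\alpha\in\mathcal A}$, where $\psi_\alpha$ is an integrable quadratic differential on $S(\alpha)$, holomorphic for the structure $[\sigma]_{k_\alpha}$. The norm is the sum of the $L^1$ norms. We represent $\psi_\alpha$ by a holomorphic function on $F^\sigma_{k_\alpha}(S(\alpha))$.

For $v\in\mathcal B$ put
$$\langle v,\psi\rangle_\sigma=\sum_\alpha\int_\alpha[v]_{k_\alpha}\,(\psi_\alpha\circ F^\sigma_{k_\alpha})\,(\partial F^\sigma_{k_\alpha})^2\,dA,\qquad|v|_\sigma=\sup_{\|\psi\|\le1}|\langle v,\psi\rangle_\sigma| .$$
The pairing integrates over the tile, whereas the norm of $\psi$ integrates over its star. We have $|v|_\sigma\le\|v\|/(1-\|\sigma\|^2)$.

For $t\in T_k$, the map $h_t$ carries $[\sigma]_{k_{\alpha(t)}}$ to $[\sigma]_k$. We can therefore define
$$\Theta^N_\sigma:Q_{R^N\sigma}\to Q_\sigma,\qquad(\Theta^N_\sigma\psi)_\beta=\sum_\alpha\ \sum_{s:\ \alpha(s)=\beta}h_s^*\psi_\alpha ,$$
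where $s$ runs over the $N$-th generation descendants of $\alpha$. Uniqueness of star isomorphisms, bounded overlap and change of variables give, respectively,
$$\Theta_\sigma^{N+N'}=\Theta^N_\sigma\,\Theta^{N'}_{R^N\sigma},\qquad\|\Theta^N_\sigma\|\le B,\qquad\langle R^Nv,\psi\rangle_{R^N\sigma}=\langle v,\Theta^N_\sigma\psi\rangle_\sigma. \tag{1}$$
Write $Q=Q_0$ and $\Theta=\Theta_0^1$. Let $D_vF_n^\sigma$ denote the derivative of $\sigma\mapsto F_n^\sigma$ in the direction $v$.

**Lemma 3.** *Let $K\subset X$ be compact, $\|\sigma\|\le k<1$ and $z\in K$. Then*
$$|D_vF_n^\sigma(z)|\le C\Big(\sum_{j=0}^n\eta_{j-1}\,|R^{n-j}v|_{R^{n-j}\sigma}+\eta_n\|v\|\Big),$$
*with $C$ independent of $n,\sigma,v,z$. Here $\eta_{-1}=1$, and $\eta_j$ is the largest diameter of $F_n^\sigma(S(t))$ over the $t\in T_j$ whose star meets $K\cup\{0,1\}$. Moreover $\eta_j\le Cc_2^j$, with $c_2<1$ independent of $K$.*

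*Proof.* The last assertion follows from Lemma 1 and Hölder continuity.

Put $F=F_n^\sigma$ and $a=F(z)$. The variation formula [A, Ch. V] reads
$$D_vF_n^\sigma(z)=-\frac1\pi\int_{\mathbb C}[v]_n\,(\Phi\circ F)\,(\partial F)^2\,dA,\qquad\Phi(w)=\frac1{w-a}-\frac a{w-1}+\frac{a-1}w .$$
Since $a$ is bounded, we have $\int_{\mathbb C}|\Phi|\le C$, and $\int_U|\Phi|\le C\operatorname{diam}U$ for every measurable $U$.

Call a tile *bad* if its star contains $0$, $1$ or $z$, and *good* otherwise. Children of good tiles are good, and each level has boundedly many bad tiles. Up to a null set, $\mathbb C$ is partitioned into three families:

- the good tiles of $T_0$;
- the good tiles of $T_j$, $1\le j\le n$, with a bad parent;
- the bad tiles of $T_n$.

If $t\in T_j$ is good, the pull-back of $\Phi\,dw^2$ by $F\circ h_t$ is an element of $Q_{R^{n-j}\sigma}$ with a single component. So the integral over $t$ is at most
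$$|R^{n-j}v|_{R^{n-j}\sigma}\int_{F(S(t))}|\Phi|$$
in absolute value. For $j=0$, the integrals of $|\Phi|$ sum to at most $BC$. For $j\ge1$, each is at most $C\eta_{j-1}$, because $S(t)$ lies in the star of the bad parent. The bad tiles of $T_n$ contribute at most $C\eta_n\|v\|$. ∎

**Lemma 4.** *Suppose $\sup\|\sigma_m\|<1$ and $F_k^{\sigma_m}\to\mathrm{id}$ locally uniformly for each $k$. Let $N\ge N_0$, and let $\psi_m\in Q_{R^N\sigma_m}$ have norm at most $1$. Then along a subsequence $\psi_m$ converges locally uniformly to some $\psi\in Q$ with $\|\psi\|\le1$, and*
$$\limsup_m\|\Theta^N_{\sigma_m}\psi_m\|\le\|\Theta^N\psi\| .$$

*Proof.* Montel's theorem and Fatou's lemma give $\psi$. In our coordinates the maps $h_s$ are represented by conformal maps converging to $h_s$. Hence $\Theta^N_{\sigma_m}\psi_m\to\Theta^N\psi$ locally uniformly.

It remains to bound the mass of $(\Theta^N_{\sigma_m}\psi_m)_\beta$ outside a large compact set $Z\subset S(\beta)$. This is at most the total mass of $\psi_m$ on the finitely many sets $h_s(S(\beta)\setminus Z)$. These sets have small area and lie in $S(s)\Subset S(\alpha)$, where the functions representing $\psi_m$ are uniformly bounded. By area distortion, their images in the coordinates $F^{\sigma_m}_{k_\alpha+N}$ have uniformly small area. So the mass is uniformly small. ∎

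Since $S(s)\Subset S(\alpha)$ after $N_0$ generations, Montel's theorem also shows that $\Theta^{N_0}$ is compact. By (1), $\Theta$ is power bounded. The Riesz theory therefore gives an invariant splitting
$$Q=Q^u\oplus Q^s .$$
Here $Q^u$ is finite-dimensional and spanned by eigenvectors with unimodular eigenvalues, and $\Theta|Q^s$ has spectral radius less than $1$.

Let $E\subset\mathcal B$ be the span of the eigenvectors of $R$ with unimodular eigenvalues.

**Lemma 5.** *The map $\nu\mapsto\langle\nu,\cdot\rangle_0$ is an isomorphism from $E$ onto the annihilator of $Q^s$ in $Q^*$.*

*Proof.* If $R\nu=\omega\nu$ with $|\omega|=1$, and $\psi\in Q^s$, then $\langle\nu,\psi\rangle_0=\omega^{-n}\langle\nu,\Theta^n\psi\rangle_0\to0$. So the map takes values in the annihilator.

*Injectivity.* The kernel is $R$-invariant, so it is spanned by eigenvectors. Let $R\nu=\omega\nu$ and $|\nu|_0=0$. By Lemma 3, $D_\nu F_n^0\to0$ on $X$. But $D_\nu F^0_n=\omega^{n-k}D_\nu F^0_k$, so $D_\nu F_k^0=0$ for every $k$. Applying $\bar\partial$ gives $[\nu]_k=0$. Every type occurs, so $\nu=0$.

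*Surjectivity.* The annihilator is spanned by functionals $\ell$ with $\ell\circ\Theta=\omega\ell$ and $|\omega|=1$. By the Hahn–Banach theorem,
$$\ell(\psi)=\sum_\alpha\int_{S(\alpha)}b_\alpha\psi_\alpha$$
for some bounded Beltrami differentials $b_\alpha$. Define
$$(Ub)_\alpha=\omega^{-1}\sum_{s\text{ child of }\alpha}(h_s)_*b_{\alpha(s)},$$
extending each summand by zero outside $S(s)$. The operator $U$ is weak-\* continuous and power bounded, and $Ub$ also represents $\ell$. Passing to a weak-\* limit of Cesàro means, we may assume $Ub=b$.

The support of $(U^nb)_\alpha$ shrinks to $\alpha$, so $b_\alpha$ vanishes off $\alpha$. If a descendant $s$ of $\alpha$ does not meet $\partial\alpha$, then $\alpha(s)$ and $\varphi_\alpha^{-1}\circ h_s$ depend only on the position of $s$ in $P_{i(\alpha)}$. Hence, on a compact subset of the interior of $P_{i(\alpha)}$ and for large $n$, the differential $\varphi_\alpha^*(U^nb)_\alpha$ depends only on $i(\alpha)$.

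Thus $b_\alpha=(\varphi_\alpha)_*\nu_{i(\alpha)}$ for some $\nu\in\mathcal B$. The equation $Ub=b$ says that $R\nu=\omega\nu$. ∎

In particular $E$ is finite-dimensional, and the eigenvalues of $R|E$ are eigenvalues of $\Theta$. The powers $R^{\pm n}|E$ are bounded, and $R^{n_j}|E\to\mathrm{id}$ along some sequence $n_j\to\infty$.

**Lemma 6.** *If the rule is irreducible and $E\ne0$, then the rule is flat.*

*Proof.* This is the no-cancellation argument of [DH]. For $\psi\in Q$, and for a tuple $q=(q_i)$ of quadratic differentials on the prototiles, put
$$\tilde\psi_i=\sum_{i(\alpha)=i}\varphi_\alpha^*\psi_\alpha,\qquad(\mathcal Lq)_j=\sum_i\ \sum_{c\in\mathcal C_i,\ j(c)=j}\varphi_c^*q_i .$$
Then $\widetilde{\Theta\psi}=\mathcal L\tilde\psi$ and $\langle v,\psi\rangle_0=\sum_i\int_{P_i}v_i\tilde\psi_i$.

Take an eigenvector $\psi\in Q^u$, with eigenvalue $\omega$. By Lemma 5 it pairs nontrivially with $E$. So $q=\tilde\psi$ is nonzero, and $\mathcal Lq=\omega q$. In the half-plane case, symmetry lets us take $q$ supported on the original types.

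The $L^1$ norms satisfy $\sum_{i,c}\|\varphi_c^*q_i\|=\|q\|=\|\mathcal Lq\|$, so the triangle inequality is an equality almost everywhere. A meromorphic function with nonnegative values is constant. Hence each $\varphi_c^*q_i$ is a nonnegative constant multiple of $\omega q_{j(c)}$.

If $q_i\ne0$, that constant is positive and $q_{j(c)}\ne0$. By irreducibility all $q_i$ are nonzero. ∎

## 4. Exponential asymptotics

**Proposition 7.** *There are $\theta<1$ and elements $\kappa(u)\in E$, defined for $|u|\le1$ and with $\|\kappa(u)\|\le\|\mu\|$, such that*
$$\sup_K|F_n^{u\mu}-F_n^{\kappa(u)}|\le C_K\theta^n$$
*for every compact $K\subset X$ and all $|u|\le1$.*

*Proof.* We may assume $\mu\ne0$. We use that $\sigma\mapsto F_k^\sigma$ is holomorphic with values in $C(\overline D)\cap W^{1,2}(D)$, for every disc $D$.

**Step 1: contraction modulo $E$.** Choose $N\ge N_0$ with $\|\Theta^N|Q^s\|<1/2$. We claim there is $\varepsilon>0$ such that, for $\|\sigma\|<\varepsilon$,
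$$\|\Theta^N_\sigma\psi\|\le\tfrac12\|\psi\|\quad\text{for all }\psi\in Q_{R^N\sigma}\text{ annihilated by }E .$$
Otherwise there are unit-norm counterexamples $\psi_m$ with $\|\sigma_m\|\to0$. Lemma 4 gives a limit $\psi$ with $\|\psi\|\le1$ and $\|\Theta^N\psi\|\ge1/2$. Since $\partial F_k^{\sigma_m}\to1$ in $L^2_{\rm loc}$, the pairings converge, so $\psi$ is annihilated by $E$. By Lemma 5, $\psi\in Q^s$, a contradiction.

By (1) and $RE=E$, the operators $\Theta_\sigma^n$ preserve the property of being annihilated by $E$. Also $\|R^n\sigma\|\le\|\sigma\|$, so the claim can be iterated. By the Hahn–Banach theorem, the distance from a functional to $E$ equals its norm on the subspace annihilated by $E$. With $\theta_0=2^{-1/N}$ we obtain
$$\inf_{\nu\in E}|R^nv-\nu|_{R^n\sigma}\le C\theta_0^n\|v\|\qquad(\|\sigma\|<\varepsilon). \tag{2}$$

**Step 2: a projection onto $E$.** By Lemma 5 and Runge's theorem on the closed tiles $\alpha$, tuples of polynomials separate the elements of $E$. Such tuples belong to every $Q_\sigma$. Choose tuples $p^1,\dots,p^{\dim E}$ so that the map
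$$J(\sigma)v=\big(\langle v,p^l\rangle_\sigma\big)_l$$
is invertible on $E$ when $\sigma=0$.

The operator $J(\sigma)$ is continuous in $\sigma$. After shrinking $\varepsilon$, we have
$$|J(\sigma)v|\le C|v|_\sigma,\qquad\|\nu\|\le C|J(\sigma)\nu|\quad(\nu\in E). \tag{3}$$
If $J(\sigma)w=0$, then (3) gives $\|\nu\|\le C|w-\nu|_\sigma$ for all $\nu\in E$. Consequently $|w|_\sigma\le C\inf_{\nu\in E}|w-\nu|_\sigma$.

Define $\nu_n\in E$ by $J(R^n\sigma)R^n(v-\nu_n)=0$. It depends continuously on $\sigma$, and $\|\nu_0\|\le C\|v\|$. By (2) and the preceding paragraph,
$$|R^n(v-\nu_n)|_{R^n\sigma}\le C\theta_0^n\|v\| .$$
By (1), the same bound holds for $|R^{n+1}(v-\nu_n)|_{R^{n+1}\sigma}$, up to the factor $B$. Subtracting and using (3) gives $\|\nu_{n+1}-\nu_n\|\le C\theta_0^n\|v\|$.

So $\pi_\sigma v=\lim\nu_n$ exists, is continuous in $\sigma$, and satisfies
$$\|\pi_\sigma v\|\le C\|v\|,\qquad|R^n(v-\pi_\sigma v)|_{R^n\sigma}\le C\theta_0^n\|v\| .$$
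Lemma 3 now gives $\theta_1<1$ such that
$$\sup_K|D_{v-\pi_\sigma v}F_n^\sigma|\le C_K\theta_1^n\|v\|\qquad(\|\sigma\|<\varepsilon). \tag{4}$$

**Step 3: small $u$.** For $|u|\le u_0$, with $u_0<1$ small, consider the following equation in the finite-dimensional space $E$:
$$y'(\xi)=-\pi_{\xi u\mu+y(\xi)}(u\mu),\qquad y(1)=0 .$$
By Peano's theorem it has a solution on $[0,1]$ for which $\sigma(\xi)=\xi u\mu+y(\xi)$ stays in the $\varepsilon$-ball. Put $\kappa(u)=y(0)$. Since $\sigma'=u\mu-\pi_\sigma(u\mu)$, integrating (4) gives
$$\sup_K|F_n^{u\mu}-F_n^{\kappa(u)}|\le C_K\theta_1^n\qquad(|u|\le u_0). \tag{5}$$

**Step 4: analytic continuation.** Let $\Delta=\{|u|<1/\|\mu\|\}$. Choose $n_j\to\infty$ so that $R^{n_j}|E\to\mathrm{id}$ and, for each $k$, the maps $F^{u\mu}_{n_j+k}(z)$ converge locally uniformly on $\Delta\times\mathbb C$. Call the limit $H_k^u(z)$.

Each $H_k$ is a holomorphic motion of $\mathbb C$. The Beltrami coefficient of a holomorphic motion is a holomorphic $L^\infty$-valued function of the parameter [BR, Theorem 2]. Denote this coefficient by $\beta_k(u)$. Then $\|\beta_k(u)\|\le|u|\|\mu\|$.

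For $|u|\le u_0$, estimate (5) gives
$$H_k^u=\lim_jF_k^{R^{n_j}\kappa(u)}=F_k^{\kappa(u)},$$
so $\beta_k(u)=[\kappa(u)]_k$.

Take $k_0$ such that every type occurs in $T_0,\dots,T_{k_0}$. Then $\nu\mapsto([\nu]_k)_{k\le k_0}$ maps $E$ isometrically onto a closed subspace. By the identity theorem, $(\beta_k(u))_{k\le k_0}$ lies in this subspace for all $u\in\Delta$. Thus $\kappa$ extends to a holomorphic map $\Delta\to E$ with $\|\kappa(u)\|\le|u|\|\mu\|$.

Fix $1<u_1<1/\|\mu\|$. For $z\in K$, the holomorphic functions $u\mapsto F_n^{u\mu}(z)-F_n^{\kappa(u)}(z)$ are uniformly bounded on $|u|\le u_1$ and satisfy (5). Hadamard's three-circles theorem completes the proof. ∎

**End of the proof of Theorem A.** Put $G_n=F_n^{\kappa(1)}$. Its Beltrami coefficient is $[R^n\kappa(1)]_0$, which has the stated form because $\kappa(1)\in E$.

In the half-plane case, $G_n=\lim_jF_{n+n_j}$ is symmetric and so preserves $\mathbb H$. If the rule is irreducible and not flat, then $E=0$ by Lemma 6, so $G_n=\mathrm{id}$. ∎

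## 5. The exponent

The numbers $r_N$ make sense under (c) in general. They are submultiplicative, and $r<1$ by Lemma 1. Let $\rho(\Theta)$ be the spectral radius of $\Theta$.

**Proposition 8.** *If $E=0$, then for every compact $K\subset X$,*
$$\limsup_n\Big(\sup_K|F_n-\mathrm{id}|\Big)^{1/n}\le\max(r,\rho(\Theta)).$$

*Proof.* Fix $\vartheta$ with $\max(r,\rho(\Theta))<\vartheta<1$. All estimates below are uniform in $u\in[0,1]$. By Proposition 7 and equicontinuity, for each $k$,
$$F_k^{R^nu\mu}=F^{u\mu}_{n+k}\to\mathrm{id}\quad\text{locally uniformly as }n\to\infty. \tag{6}$$

Choose $N\ge N_0$ with $\|\Theta^N\|<\vartheta^N$. By (6) and Lemma 4, $\|\Theta^N_{R^nu\mu}\|\le\vartheta^N$ for all large $n$. Hence (1) gives
$$|R^n\mu|_{R^nu\mu}\le C\vartheta^n .$$

Next we bound the numbers $\eta_j$ of Lemma 3. By Koebe's theorem and Lemma 1, there is $C_0$, independent of $N\ge N_0$, such that
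$$\operatorname{diam}f(S(s))\le C_0r_N\operatorname{diam}f(\alpha)$$
for every univalent $f$ on $S(\alpha)$ and every $N$-th generation descendant $s$ of $\alpha$. Now choose $N$ with $C_0r_N<\vartheta^N$.

For $t\in T_j$ and $\alpha=\alpha(t)$, the map $F_n^{u\mu}\circ h_t$ is $F^{R^{n-j}u\mu}_{k_\alpha}$ followed by a univalent map. By (6) and normality of univalent maps, there is $n_0$ such that
$$\operatorname{diam}F_n^{u\mu}(S(s))\le\vartheta^N\operatorname{diam}F_n^{u\mu}(t)$$
whenever $n-j\ge n_0$ and $s$ is an $N$-th generation descendant of $t$. Thus $\eta_{j+N}\le\vartheta^N\eta_j$ for $0\le j\le n-n_0$. Since $\eta_j$ is nonincreasing for $j\geq 0$, we get $\eta_j\le C\vartheta^j$ for all $j\le n$.

Lemma 3 now gives $|\partial_uF_n^{u\mu}|\le C(n+1)\vartheta^n$ on $K$. Integrating over $u\in[0,1]$ proves the proposition. ∎

## 6. Substitution tilings

In a substitution tiling every $h_s$ is a similarity, since orientation-preserving similarities that agree on an edge are equal.

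**Lemma 9.** *If $\Theta\psi=\lambda\psi$ with $\psi\ne0$ and $|\lambda|>r$, then each $\psi_\alpha$ is constant and $\lambda$ is an eigenvalue of $M$.*

*Proof.* Put $a_s=h_s'$. For $N\ge N_0$,
$$\lambda^N\psi_\beta=\sum_\alpha\ \sum_{s:\ \alpha(s)=\beta}a_s^2\,\psi_\alpha\circ h_s . \tag{7}$$
We have $|a_s|\le Cr_N$, and $\sum|a_s|^2\le C$ by comparison of areas. The sets $S(s)$ lie in a fixed compact subset of $S(\alpha)$. Differentiating (7) therefore gives $|\lambda|^N\sup|\psi_\beta'|\le Cr_N$. So $\psi_\beta$ is constant.

On constant tuples, $\mathcal L$ acts as the transpose of $M$. It therefore suffices to show that $\tilde\psi\ne0$.

Suppose $\tilde\psi=0$. If $s$ does not meet $\partial\alpha$, then $h_s=\varphi_\alpha\circ\chi$, where $\chi$ and $\alpha(s)$ depend only on the position of $s$ in the prototile $P_i$. The corresponding terms of (7), summed over all $\alpha$ of type $i$, give $(\chi')^2\tilde\psi_i=0$.

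The remaining tiles meet the polygonal curves $\partial\alpha$, so their total area is at most $Cr_N$. Hence $|\lambda|^N|\psi_\beta|\le Cr_N$. This forces $\psi=0$, a contradiction. ∎

**Proof of Theorem B, parts 1 and 2.** Let $Mx=\omega x$ with $x\ne0$, and put $y_i=x_i/\operatorname{area}P_i$ and $a_c=\varphi_c'$. Then
$$\omega y_i=\sum_{c\in\mathcal C_i}p_c\,\frac{a_c}{\bar a_c}\,y_{j(c)},\qquad p_c=\frac{\operatorname{area}\varphi_c(P_{j(c)})}{\operatorname{area}P_i},\qquad\sum_{c\in\mathcal C_i}p_c=1 .$$
Thus $\rho\le1$.

Suppose $|\omega|=1$, and let $|y_i|$ be maximal. Equality in the triangle inequality gives $(a_c/\bar a_c)y_{j(c)}=\omega y_i$ for every child. By induction, every $N$-th generation descendant of $P_i$, of type $j$ and with multiplier $a$, satisfies
$$(a/\bar a)\,y_j=\omega^Ny_i. \tag{8}$$

By (8), any two descendants of $P_i$ of the same generation and type are related by a real multiplier. Conversely, suppose some $P_i$ has this property. Then there is no cancellation in the entries of row $i$ of $M^N$. So $\sum_j|(M^N)_{ij}|\operatorname{area}P_j=\operatorname{area}P_i$ for all $N$, and $\rho=1$. This proves the criterion in part 2.

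If $\rho<1$, Lemma 9 gives $\rho(\Theta)\le\max(r,\rho)<1$. Then $E=0$, and Proposition 8 proves the rest of part 2.

For each $N$, some $N$-th generation descendant of $P_i$ has an edge inside an edge of $P_i$. For these descendants $a/\bar a$ ranges over a finite set. By (8), $\omega$ is a root of unity. By Lemmas 5 and 9, every eigenvalue of $R|E$ is such an $\omega$. So $R|E$ has finite order and $G_n$ is periodic.

Now assume the rule is irreducible, and let $R\nu=\omega\nu$ with $|\omega|=1$. The vector $x_i=\int_{P_i}\nu_i$ satisfies $Mx=\omega x$. Regard the averages $y_i$ as an element $y\in\mathcal B$. By irreducibility and (8), all $|y_i|$ are equal and $Ry=\omega y$; this is trivial if $x=0$.

The element $\nu-y\in E$ annihilates constant tuples, and hence annihilates $Q^u$ by Lemma 9. Lemma 5 gives $\nu=y$. So $R^N\nu=\omega^Ny$ is constant on each prototile.

If each adjacent pair of $T_0$ occurs in a subdivided prototile, then $[\nu]_0$ takes the same value on adjacent tiles, and so is constant. Thus each $G_n$ has constant Beltrami coefficient and is real-affine.

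Finally, the period can exceed $1$. Take the grid of $1\times\sqrt2$ rectangles, with the rule that cuts a rectangle into two similar halves. Every $X_n$ is the square grid. The aggregates are $2^{\lceil n/2\rceil}\times2^{\lfloor n/2\rfloor}$ rectangles, so they alternate between two shapes. ∎

For example, in the chair and table (domino) rules there is one prototile, and two of the four multipliers are real and two are imaginary. So $M=0$, and $D_n(t)\le2^{-n+o(n)}$.

## 7. Sharpness: proof of Theorem B, part 3

### 7.1 The pinwheel tiling

The prototiles are the two mirror images of the $1:2:\sqrt5$ triangle. The midpoint of the long leg is a fourth vertex [KS]. Here $r=5^{-1/2}$. Put $\delta=\arctan\frac12$.

The triangle with vertices $(-2,1),(2,-1),(3,1)$ has the following five children.

| Vertices | Handedness | Long leg |
|---|---|---|
| $(0,0),(2,0),(2,1)$ | same | horizontal |
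| $(0,0),(0,1),(2,1)$ | same | horizontal |
| $(-2,1),(0,1),(0,0)$ | opposite | horizontal |
| $(0,0),(2,0),(2,-1)$ | opposite | horizontal |
| $(2,-1),(2,1),(3,1)$ | opposite | vertical |

The long leg of the parent has direction $-\delta$ modulo $\pi$. Take both prototiles of equal size, with horizontal long legs. With $w=e^{2i\delta}=(3+4i)/5$ we get
$$M=\frac15\begin{pmatrix}2w&w\\ \bar w&2\bar w\end{pmatrix}.$$
The trace is $12/25$ and the determinant is $3/25$. The eigenvalues are therefore complex conjugates, and $\rho=\sqrt3/5<r$. By Lemma 9 and Proposition 8,
$$D_n(t)\le\sup_t|F_n-\mathrm{id}|\le r^{\,n+o(n)}. \tag{9}$$

For the lower bound, let $p$ be the vertex of $t$ with angle $\delta$. Since $\delta$ is the smallest angle of a tile, exactly one tile $s_n\in T_n$ inside $t$ contains $p$. Put $d_n=\operatorname{diam}F_n(s_n)$.

Fix $\epsilon>0$ and put $j=\lfloor(1-\epsilon)n\rfloor$. By (9), $\operatorname{diam}F_n(s_j)\ge r^jd(t)/2$ for large $n$. Uniform quasisymmetry gives $d_n\ge c^{n-j}\operatorname{diam}F_n(s_j)$, with $c>0$ independent of $\epsilon$. Letting $\epsilon\to0$ shows that $\liminf d_n^{1/n}\ge r$.

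It remains to show that $\liminf D_n(t)/d_n>0$. Suppose instead that, along a subsequence, $\Lambda_nF_n(t)$ is within $o(d_n)$ of $t$ for some similarities $\Lambda_n$. Since $F_n(t)\to t$ and $t$ has no symmetry, $\Lambda_n\to\mathrm{id}$. Put
$$p_n=\Lambda_nF_n(p),\qquad H_n(\zeta)=\frac{\Lambda_nF_n(p+r^n\zeta)-p_n}{d_n}.$$
Pass to a subsequence along which $H_n$ converges to a quasiconformal map $H$ of $\mathbb C$. We may also assume that the tiles of $T_n$ around $p$, translated by $-p$ and rescaled by $r^{-n}$, form a fixed configuration of $m$ tiles. All tile angles are at most $\pi$ and one of them is $\delta$, so $m\ge3$.

Let $W$ be the closed sector of angle $\delta$ spanned by $t-p$. On the fixed configuration, $H$ is conformal for the structure in which the $m$ tiles are squares. Hence $H(W)$ has a corner of angle $2\pi/m$ at $0$.

On the other hand, $H(W)$ is the local Hausdorff limit of $(\Lambda_nF_n(t)-p_n)/d_n$, and therefore also of $(t-p_n)/d_n$. Since $p_n\to p$, this limit is the plane, a half-plane or a sector of angle $\delta$. But $2\pi/m\ne\pi$, and $2\pi/m\ne\delta$ because $13<2\pi/\delta<14$. This contradiction proves that
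$$\lim_{n\to\infty} D_n(t)^{1/n}=5^{-1/2}.$$

### 7.2 A tiling with exponent $\rho>r$

Take intervals $a$ and $b$ of lengths $1$ and $(\sqrt5-1)/2$, with the substitution
$$a\mapsto aaabbaaa,\qquad b\mapsto abbbba .$$
Its matrix $A=\begin{pmatrix}6&2\\2&4\end{pmatrix}$ has eigenvalues $\lambda_\pm=5\pm\sqrt5$, and the length vector is an eigenvector for $\lambda_+$.

Let $T_0$ be the product of two tilings of the line that use both intervals, and subdivide both factors. Then $r=1/\lambda_+$. The two words are palindromes, so the subdivision commutes with quarter turns. We may therefore use three types: the two squares and the rectangle $a\times b$, of which $b\times a$ is a quarter turn.

Each prototile has an even number of children of each square type. Choose $\varphi_c$ with real multiplier for half of them and imaginary multiplier for the other half. Then the two columns of $M$ belonging to the squares vanish.

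The rectangle has $24$ children of shape $a\times b$ and $4$ of shape $b\times a$. Hence
$$\rho=\frac{24-4}{\lambda_+^2}=\frac{\lambda_-}{\lambda_+}=\frac{3-\sqrt5}2>r .$$

Every $X_n$ is the square grid. So the aggregate of a tile $t$ of shape $a\times b$ is a rectangle whose sides are proportional to the entries of $A^n(1,1)^{\mathsf T}$. Since $(1,1)^{\mathsf T}$ is not an eigenvector, the aspect ratio of this rectangle differs from that of $t$ by a quantity comparable to $\rho^n$.

The ratio of width to diameter is a similarity invariant, and it is Lipschitz in the Hausdorff metric near $t$. Therefore $D_n(t)\asymp\rho^n$. This completes the proof of Theorem B. ∎

## References

- [A] L. Ahlfors, *Lectures on Quasiconformal Mappings*, 2nd ed., AMS, 2006.
- [AIM] K. Astala, T. Iwaniec, G. Martin, *Elliptic Partial Differential Equations and Quasiconformal Mappings in the Plane*, Princeton, 2009.
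- [BM] M. Bonk, D. Meyer, *Expanding Thurston Maps*, AMS, 2017.
- [BR] L. Bers, H. Royden, Holomorphic families of injections, *Acta Math.* 157 (1986), 259–286.
- [BS] P. Bowers, K. Stephenson, Conformal tilings I and II, *Conform. Geom. Dyn.* 21 (2017), 1–63, and 23 (2019), 52–104.
- [C] J. Cannon, The combinatorial Riemann mapping theorem, *Acta Math.* 173 (1994), 155–234.
- [CFKP] J. Cannon, W. Floyd, R. Kenyon, W. Parry, Constructing rational maps from subdivision rules, *Conform. Geom. Dyn.* 7 (2003), 76–102.
- [CFP] J. Cannon, W. Floyd, W. Parry, Expansion complexes for finite subdivision rules I, *Conform. Geom. Dyn.* 10 (2006), 63–99.
- [DH] A. Douady, J. Hubbard, A proof of Thurston's topological characterization of rational functions, *Acta Math.* 171 (1993), 263–297.
- [IM] O. Ivrii, V. Marković, Homogenization of random quasiconformal mappings and random Delauney triangulations, arXiv:1905.07932.
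- [KS] R. Kenyon, K. Stephenson, Shape convergence for aggregate tiles in conformal tilings, *Proc. Amer. Math. Soc.* 147 (2019), 4275–4287. The Standing Assumption and Question 3 are cited from arXiv:1703.04371.
- [LZ] Y. Luo, Y. Zhang, Circle packings, renormalizations and subdivision rules, arXiv:2308.13151.
- [T1] P. Tukia, On two-dimensional quasiconformal groups, *Ann. Acad. Sci. Fenn. Ser. A I Math.* 5 (1980), 73–78.
- [T2] P. Tukia, Extension of quasisymmetric and Lipschitz embeddings of the real line into the plane, *Ann. Acad. Sci. Fenn. Ser. A I Math.* 6 (1981), 89–94.
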